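\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\re{\operatorname{Re}}
\newcommand\emp{\varnothing}

\begin{document}

\title{Genus distributions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences can be approximated by genus distributions of graphs, up to multiplication by a geometric progression: all positive sequences can. This holds for the whole distribution of a planar graph, and for the initial terms of the distribution of a graph of any prescribed connectivity. Consequently no scale-invariant weakening of the Gross--Robbins--Tucker log-concavity conjecture is true. We also prove that the roots of the genus polynomials of $3$-connected cubic planar graphs are dense in the complex plane, and that log-concavity fails even for outerplanar graphs.
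\end{abstract}

\maketitle

\section{Introduction}

For a connected graph $G$, let $a_g(G)$ be the number of rotation systems of $G$ that embed it in the orientable surface of genus $g$. The sequence $(a_g(G))$ is the \emph{genus distribution} of $G$ \cite{GF}, and
\[
\Gamma_G(z) := \sum_{g \geq 0} a_g(G) z^g
\]
is its \emph{genus polynomial}. Gross, Robbins and Tucker \cite{GRT} conjectured in 1989 that $a_g^2 \geq a_{g-1}a_{g+1}$ for every graph and every $g$. The conjecture was confirmed for many families before Mohar refuted it in the following form.

\begin{theorem}[{Mohar \cite[Thm.~9]{Mohar}}]
\label{thm:mohar}
For all $g \geq 0$ and $k \geq 1$ there is a $4$-connected graph of genus $g$ whose genus distribution violates log-concavity at $k$ consecutive indices.
\end{theorem}

Stahl \cite{Stahl} had made the stronger conjecture that $\Gamma_G$ has only real roots. Chen and Liu \cite{ChenLiu} found counterexamples. Carr, Dhaliwal and Mohar \cite{CDM} then found six $3$-connected cubic graphs with roots outside the sector $|\arg(-z)| \leq \pi/3$, and noted the difficulty of finding infinite families of this kind. For graphs with many $2$-edge-cuts, much more has recently been shown.

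\begin{theorem}[\cite{Density}]
\label{thm:density known}
The roots of the genus polynomials of cubic outerplanar multigraphs are dense in $\CC$.
\end{theorem}

Log-concavity and real-rootedness are both unchanged when $a_g$ is replaced by $c\,t^g a_g$ with $c, t > 0$. The theorems above leave open whether some weaker property with this invariance holds in general. For instance, one could hope for $a_g^2 \geq \epsilon\, a_{g-1}a_{g+1}$ with $\epsilon > 0$ depending on the maximum genus, or for log-concavity at one interior index at least, or for an inequality of higher degree. Our main result settles the matter: there is no such property other than positivity.

\begin{theorem}
\label{thm:planar}
Let $k \geq 1$ and let $p(z) = b_0 + b_1 z + \dots + b_k z^k$ have positive real coefficients. For all small $t > 0$ there are simple planar graphs $G_t$, with maximum degree at most $4$, maximum genus $k$ and $O(\log(1/t))$ vertices, such that
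\[
\lim_{t \to 0} \frac{\Gamma_{G_t}(tz)}{a_0(G_t)} = \frac{p(z)}{b_0}.
\]
If every $b_g$ is an integer power of $2$ and $t$ runs over powers of $1/4$, the same limit is attained by $2$-connected cubic planar multigraphs of maximum genus $k$.
\end{theorem}

The proof, in Section~\ref{sec:planar}, projects the embeddings of a large graph onto embedded subgraphs of a small one and counts the fibers. The graphs it produces have many small cuts. Our second result shows that these cuts are not the cause of the phenomenon.

\begin{theorem}
\label{thm:connected}
Let $p$ be as in Theorem~\ref{thm:planar} and let $r \geq 1$. There are simple $r$-connected graphs $G_1, G_2, \ldots$ of bounded degree and positive numbers $t_i \to 0$ such that, if $s_i$ denotes the minimum genus of $G_i$, then
\[
\lim_{i \to \infty} \sum_{g \geq 0} \frac{a_{s_i + g}(G_i)}{a_{s_i}(G_i)} (t_i z)^g = \frac{p(z)}{b_0}
\]
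locally uniformly in $z \in \CC$.
\end{theorem}

We prove this in Section~\ref{sec:connected} by attaching a second graph that supplies the connectivity while only shifting the genus. With a different choice of second graph the method works at complex values of $z$ of any size. It then extends Theorem~\ref{thm:density known} to the graphs of simple $3$-polytopes.

\begin{theorem}
\label{thm:roots}
The roots of the genus polynomials of simple $3$-connected cubic planar graphs are dense in $\CC$.
\end{theorem}

Section~\ref{sec:roots} contains the proof of Theorem~\ref{thm:roots}. In Section~\ref{sec:applications} we draw consequences for inequalities and for the arguments of roots, and we show that the log-concavity conjecture fails for cubic outerplanar graphs. Section~\ref{sec:remarks} lists some open questions. Among them is Mohar's conjecture that genus distributions are unimodal, which is not scale-invariant and which we do not resolve.

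\section{Background}
\label{sec:background}

\subsection{Rotation systems}

Our reference for embeddings is \cite{MT}. Graphs are finite, and may have loops and multiple edges unless they are called simple. A \emph{rotation system} $\rho$ assigns to each vertex a cyclic order of its half-edges. It determines a set of closed walks, the \emph{faces}; an isolated vertex has one face. If the graph has $c$ components, cycle rank $\beta = |E| - |V| + c$ and $f(\rho)$ faces, then the \emph{genus} $g(\rho)$, summed over the components, is given by Euler's formula
\begin{equation}
\label{eq:euler}
2g(\rho) = \beta + c - f(\rho).
\end{equation}
In particular $0 \leq g(\rho) \leq \beta/2$. Subdividing an edge does not change the genus polynomial, and attaching a pendant edge changes neither the number of faces nor the genus of a rotation system.

A \emph{random} rotation system is always a uniform one. Every rotation system of a subgraph has the same number of extensions to the whole graph, so the restriction of a random rotation system is random.

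\subsection{Adding edges}
\label{sec:adding}

Suppose that a new edge is inserted between two corners of a connected embedded graph. If the corners lie on the same face, this face splits into two, one on each side of the new edge, and the genus is unchanged. If they lie on different faces, these faces merge and the genus increases by $1$.

We also need to add many edges at once. Let $G$ and $W$ be disjoint connected graphs, and let $J$ be obtained by adding $m \geq 1$ edges from $G$ to $W$, labelled $1, \ldots, m$. Cutting these edges at their midpoints leaves copies of $G$ and $W$ with $m$ labelled leaves each. A rotation system $\rho$ of $J$ is the same thing as a rotation system of each of these two pieces. Let $\sigma$ be the permutation of $\{1, \ldots, m\}$ that sends each labelled leaf of the first piece to the next one along its face, and let $\tau$ be the corresponding permutation for the second piece. Write $\cyc$ for the number of cycles of a permutation, and put
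\[
e(\rho) := g(\rho) - g(\rho|_G) - g(\rho|_W).
\]

\begin{lemma}
\label{lem:join}
The number $e(\rho)$ depends only on $\sigma$ and $\tau$, and $\cyc(\tau) - 1 \leq e(\rho) \leq m - 1$. In particular, $e(\rho) = m-1$ whenever $\tau$ is the identity.
\end{lemma}

\begin{proof}
The faces of $\rho$ that use a new edge correspond to the cycles of $\sigma\tau$. The others are the faces of the two pieces that contain no labelled leaf. Hence
\[
f(\rho) = f(\rho|_G) - \cyc(\sigma) + f(\rho|_W) - \cyc(\tau) + \cyc(\sigma\tau).
\]
Since $\beta(J) = \beta(G) + \beta(W) + m - 1$, formula \eqref{eq:euler} gives
\[
2e(\rho) = m - 2 + \cyc(\tau) + \cyc(\sigma) - \cyc(\sigma\tau).
\]
Finally, $\tau$ is a product of $m - \cyc(\tau)$ transpositions, so $|\cyc(\sigma) - \cyc(\sigma\tau)| \leq m - \cyc(\tau)$.
\end{proof}

\section{Shape results for planar graphs}
\label{sec:planar}

This section proves Theorem~\ref{thm:planar}. The key step is a formula for the genus of a graph whose edges have been strung with small cycles. When the underlying graph is a cycle, these are the necklaces of Gross, Klein and Rieper \cite{GKR}. Long chains of small cycles are also the source of the exponential growth in Mohar's examples \cite{Mohar}.

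\begin{definition}
To insert a \emph{bead} in an edge is to do one of two things: subdivide the edge twice and double the middle part (a \emph{digon bead}), or subdivide it once and attach a loop at the new vertex (a \emph{loop bead}). In both cases the bead is a cycle met by two outer edges. It is \emph{flat} in a rotation system if these two edges leave the cycle on the same side.

Let $G$ be obtained from a connected graph $H$ by inserting any number of beads in series in each edge. The \emph{projection} of a rotation system $\rho$ of $G$ is the pair $(\bar\rho, S)$, where $\bar\rho$ is the rotation system induced at the vertices of $H$, and $S$ is the spanning subgraph of $H$ formed by the edges all of whose beads are flat.
\end{definition}

\begin{lemma}
\label{lem:projection}
If $\rho$ has projection $(\bar\rho, S)$, then
\begin{equation}
\label{eq:projection}
g(\rho) = \beta(H) - D, \qquad \text{where} \quad D := \beta(S) - g(\bar\rho|_S).
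\end{equation}
If $\rho$ is random, then $\bar\rho$ is random and independent of $S$, and the edges of $H$ belong to $S$ independently. An edge with $a$ digon beads and $b$ loop beads belongs to $S$ with probability $2^{-a}(2/3)^b$.
\end{lemma}

\begin{proof}
A digon bead is flat for $2$ of the $4$ rotations at its vertices, and a loop bead for $4$ of the $6$. The beads are disjoint from one another and from $V(H)$, so the probabilistic statements follow.

A flat bead bounds a face of its own, and the other faces pass it as they would pass a plain edge. At a bead that is not flat, a face arriving along either outer edge goes once around the bead and returns along the same edge. Now take an edge of $H$ with $\ell$ beads, of which $j$ are not flat. If $j = 0$, it behaves like a plain edge and carries $\ell$ extra faces. If $j \geq 1$, it behaves like two pendant edges and carries $(\ell - j) + (j - 1) = \ell - 1$ extra faces: one for each flat bead, and one between each two consecutive beads that are not flat. Thus, if there are $L$ beads in all and $q$ edges of $H$ outside $S$, then
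\[
f(\rho) = f(\bar\rho|_S) + L - q \qquad \text{and} \qquad \beta(G) = \beta(H) + L.
\]
If $S$ has $c$ components, then $q = \beta(H) - \beta(S) + c - 1$. Applying \eqref{eq:euler} to $\rho$ and then to $\bar\rho|_S$ gives
\[
2g(\rho) = \beta(H) + 1 + q - f(\bar\rho|_S) = 2\beta(H) - 2\beta(S) + 2g(\bar\rho|_S). \qedhere
\]
\end{proof}

\begin{example}
\label{ex:theta}
Let $H$ consist of three parallel edges, insert $\ell$ digon beads in each, and put $x = 2^{-\ell}$. Half of the rotation systems of $H$ are planar, so $\PP(D = 2) = x^3/2$ and $\PP(D = 1) = 3x^2(1-x) + x^3/2$. For $\ell = 5$ we get a cubic planar graph on $32$ vertices with genus polynomial
\[
65536 + 12255232\, z + 4282646528\, z^2,
\]
which is not log-concave. (So the real-rootedness in maximum genus $2$ that is reported in \cite[\S1]{CDM} cannot hold without a further hypothesis.)
\end{example}

For the rest of the section, $H$ is the ladder formed by two paths $u_0 u_1 \cdots u_k$ and $v_0 v_1 \cdots v_k$ and the edges $u_i v_i$ for $0 \leq i \leq k$. Thus $\beta(H) = k$. For $1 \leq i \leq k$, call $u_{i-1}u_i$ the $i$th \emph{rail} and $u_i v_i$ the $i$th \emph{rung}. These $2k$ edges are \emph{special}; note that $u_0v_0$ is not. For a set $T$ of special edges, let $S_T$ be the spanning subgraph formed by $T$ and all edges that are not special. Let $T_j$ consist of the first $j$ rails and the first $j$ rungs.

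\begin{lemma}
\label{lem:ladder}
One has $\beta(S_T) \leq |T|/2$, with equality if and only if $T = T_j$ for some $0 \leq j \leq k$.
\end{lemma}

\begin{proof}
Deleting all rails of $S_T$ leaves a forest, and so does deleting all rungs. Hence $\beta(S_T)$ is at most the number of rails in $T$ and at most the number of rungs in $T$, which gives the inequality. Clearly $\beta(S_{T_j}) = j$.

Suppose that equality holds, so that $T$ has $j$ rails and $j$ rungs with $j = \beta(S_T)$. When the rungs are added to the rest of $S_T$, each must close a cycle. So for each rung $u_iv_i$ in $T$, the vertex $u_i$ is joined to $u_0$ by rails in $T$. There are $j$ such indices $i \geq 1$ and only $j$ rails, and therefore $T = T_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Put $c_1 = b_{k-1}/b_k$, and $c_i = 2b_{k-i}/b_{k-i+1}$ for $2 \leq i \leq k$.

Since $\log_2(3/2)$ is irrational, its positive multiples are dense modulo $1$. Consequently, as $x \to 0$ one can choose integers $a, b \geq 0$ with $2^{-a}(2/3)^b = (1 + o(1))x$, and necessarily $a + b = O(\log(1/x))$. We may therefore insert $O(\log(1/t))$ beads in the special edges of $H$, and none elsewhere, so that the $i$th rung lies in $S$ with probability $(1+o(1))\sqrt{t}$ and the $i$th rail with probability $(1+o(1))c_i\sqrt{t}$. Let $G_t$ be the resulting graph, subdivided so as to be simple. It is planar and has maximum degree at most $4$.

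Take a random rotation system of $G_t$. By Lemma~\ref{lem:projection} its genus is $k - D$, where $0 \leq D \leq \beta(S)$. Moreover
\[
\PP(S = S_T) = O(t^{|T|/2}) \qquad \text{and} \qquad \PP(S = S_{T_j}) = (1+o(1))\, c_1 \cdots c_j\, t^j.
\]
In particular $\PP(D = 0) \to 1$.

Fix $1 \leq j \leq k$. By Lemma~\ref{lem:ladder}, if $S = S_T$ and $D = j$, then either $|T| \geq 2j + 1$, or $T = T_j$ and $\bar\rho|_S$ has genus $0$. The first case has probability $O(t^{j + 1/2})$. In the second case $S$ is a cycle with $j - 1$ disjoint noncrossing chords, apart from a pendant path and isolated vertices. It has genus $0$ exactly when each chord has both ends on the same side of the cycle, and this happens with probability $2^{1-j}$. Thus
\[
\PP(D = j) = (1+o(1))\, 2^{1-j} c_1 \cdots c_j\, t^j = (1+o(1))\, \frac{b_{k-j}}{b_k}\, t^j.
\]
Taking $j = k - g$, we find that $a_g(G_t)t^g/a_0(G_t) \to b_g/b_0$ for $0 \leq g \leq k$, while $a_g(G_t) = 0$ for $g > k$.

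If the $b_g$ are powers of $2$ and $t$ is a power of $1/4$, then $\sqrt{t}$ and $c_i\sqrt{t}$ are powers of $2$, so digon beads suffice. Suppressing the vertices of degree $2$ then leaves a $2$-connected cubic planar multigraph.
\end{proof}

\section{Shape results for highly connected graphs}
\label{sec:connected}

We now deduce Theorem~\ref{thm:connected} by joining $G_t$ to widely separated vertices of a large triangulation $W$. In a minimum genus embedding of $W$ these vertices lie on different faces, so by Lemma~\ref{lem:join} the genus is shifted by a constant. It remains to show that the other embeddings of $W$ contribute little. For this we follow Mohar \cite{Mohar} in counting an embedding through the triangles that it disturbs.

Fix $d = \max(r, 7)$. Call a simple $d$-regular graph \emph{rigid} if it is $d$-connected and triangulates a closed orientable surface in such a way that every $3$-cycle bounds a face.

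\begin{lemma}
\label{lem:exists}
There are rigid graphs with arbitrarily many vertices.
\end{lemma}

\begin{proof}
Consider the tiling of the hyperbolic plane by equilateral triangles, $d$ at each vertex. Its group $\Delta$ of orientation-preserving symmetries is transitive on directed edges. It is a finitely generated linear group, hence residually finite \cite{Malcev}. Given $R \geq 3$, only finitely many elements of $\Delta$ move a fixed vertex by graph distance at most $R$, so some normal subgroup $\Delta'$ of finite index contains none of them except the identity. By normality, each nontrivial element of $\Delta'$ moves every vertex by more than $R$.

The quotient by $\Delta'$ is therefore a triangulated closed orientable surface in which closed walks of length at most $3$ lift to closed walks. So its graph is simple and all of its $3$-cycles bound faces. The graph is edge-transitive, and the connectivity of a connected simple edge-transitive graph equals its minimum degree \cite{Watkins}. The number of vertices tends to infinity with $R$.
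\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $W$ be a rigid graph with $n$ vertices that triangulates the surface of genus $\gamma$, and put $K = (1 + 2^d (d-1)!\, n)^{24}$. In a rotation system of genus $\gamma + j$, the lengths $|F|$ of the faces satisfy
\begin{equation}
\label{eq:excess}
\sum_F (|F| - 3) = 6j,
\end{equation}
and every term is nonnegative. Moreover $a_\gamma(W) = 2$, and $a_{\gamma + j}(W) \leq K^j$ for $j \geq 1$.
\end{lemma}

\begin{proof}
Every face has length at least $3$, since $W$ is simple and has no leaves. There are $2j$ fewer faces than in the triangulation, with the same total length. This gives \eqref{eq:excess}.

Call a vertex \emph{bad} if it lies on a face of length at least $4$, and \emph{good} otherwise. Since $|F| \leq 4(|F| - 3)$ for such faces, there are at most $24j$ bad vertices. The neighbors of any vertex induce a $d$-cycle. At a good vertex, neighbors that are consecutive in the rotation are adjacent, so the rotation is either that of the triangulation or its reverse. Two adjacent good vertices make the same choice, because they lie on a common triangular face and the direction of this face determines both choices.

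If $j = 0$, all vertices are good and there are two rotation systems. If $j \geq 1$, there are $b \geq 1$ bad vertices, and deleting them leaves at most $db$ components. The rotation system is determined by the bad vertices, their rotations, and one binary choice for each component. Hence
\[
a_{\gamma+j}(W) \leq \sum_{b = 1}^{24j} \binom{n}{b} \bigl(2^d (d-1)!\bigr)^b \leq K^j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Let $W$ run through rigid graphs with $n \to \infty$ vertices. Put $t = e^{-\sqrt{n}}$, let $G = G_t$ be the simple graph from Theorem~\ref{thm:planar}, and let $m = r|V(G)|$, so that $m = O(\sqrt{n})$. A ball of radius $11$ in $W$ has fewer than $d^{12}$ vertices. So for large $n$ we can greedily choose $m$ vertices of $W$ at mutual distance at least $12$. Form $J$ by joining each vertex of $G$ to $r$ of these, using each chosen vertex once. The graph $J$ is simple and has bounded degree. It is $r$-connected, because $W$ is and every other vertex has $r$ neighbors in $W$.

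Let $\rho$ be a rotation system of $J$ with $g(\rho|_W) = \gamma + j$, and let $\tau$ be as in Lemma~\ref{lem:join}. A cycle of $\tau$ of length $\ell \geq 2$ comes from a face $F$ of $\rho|_W$ through $\ell$ chosen vertices. Then $|F| \geq 12\ell$, and so $|F| - 3 \geq 12(\ell - 1)$. Different cycles come from different faces, so \eqref{eq:excess} gives $m - \cyc(\tau) \leq j/2$. With $s = \gamma + m - 1$, Lemma~\ref{lem:join} now yields
\[
g(\rho) \geq s + g(\rho|_G) + j/2,
\]
with equality when $j = 0$.

Each pair of rotation systems of $G$ and $W$ has the same number $Q$ of extensions to $J$. It follows that $J$ has minimum genus $s$, that $a_s(J) = 2Q\,a_0(G)$, and that for $|x| < 1$
\[
\left| \sum_{g \geq 0} \frac{a_{s+g}(J)}{a_s(J)} x^g - \frac{\Gamma_G(x)}{a_0(G)} \right| \leq \frac{\Gamma_G(|x|)}{2a_0(G)} \sum_{j \geq 1} \bigl(K \sqrt{|x|}\bigr)^j.
\]
Put $x = tz$ with $z$ in a bounded set. The first factor on the right is bounded by Theorem~\ref{thm:planar}. The second tends to $0$, since $K$ grows polynomially in $n$ and $t = e^{-\sqrt{n}}$. As $\Gamma_G(tz)/a_0(G) \to p(z)/b_0$, the graphs $J$ have the required property.
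\end{proof}

\section{Root results for cubic polyhedra}
\label{sec:roots}

In this section a \emph{cubic outerplanar graph} is a cycle together with noncrossing chords that form a perfect matching of its vertices. A chord may be parallel to an edge of the cycle. To prove Theorem~\ref{thm:roots}, we show that every nonreal root for such a graph is a limit of roots for $3$-connected cubic planar graphs.

\subsection{Outerplanar graphs}

We need Theorem~\ref{thm:density known} for exactly the class just defined. The result is due to \cite{Density}; we include a short proof for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:density known}]
A \emph{link} is a path together with noncrossing chords that match its interior vertices. For a random rotation system of a link, let $T = \EE[z^g]$, let $P$ be the contribution to $T$ from the event that the two ends lie on the same face, and let $\pi = P/T$. A single edge has $\pi = 1$. By Section~\ref{sec:adding} we have three rules.
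\begin{enumerate}
\item Concatenating two links multiplies their functions $T$ and their functions $\pi$.
\item Joining the two ends, and suppressing them, gives a cubic outerplanar graph with $\EE[z^g] = T \cdot (z + (1-z)\pi)$.
\item Joining the two ends by a chord, and extending the path by one edge at each end, replaces $T$ by $P + z(T-P)$ and $P$ by $P/2 + z(T-P)$. So it replaces $\pi$ by
\[
\Phi(\pi) = 1 - \frac{\pi}{2(z + (1-z)\pi)}.
\]
\end{enumerate}
In the last rule, the two new ends fall independently on either side of the chord, and these sides belong to different faces exactly when the old ends shared a face.

Thus $\Phi(1) = 1/2$ and $\psi = \Phi(1/2) = 1 - 1/(2 + 2z)$ come from links. Fix a nonreal $z_0$. Then $\psi(z_0)$ is nonreal, so $\re(\psi(z_0)^a/z_0) < 0$ for some $a \geq 1$. For large $b$, the rational function $h = \Phi(2^{-b}\psi^a)$ is finite at $z_0$ and satisfies $|h(z_0)| > 1$. It is not constant, as $0 < h(1) < 1$.

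Near $z_0$, choose branches $\varphi = \log h$ and $\omega = \log(z/(z-1))$. Since $\re \varphi(z_0) > 0$, there are integers $\ell_n \geq 0$ and $q_n$ such that $\zeta_n = (\ell_n \log 2 + q_n \cdot 2\pi i)/n \to \varphi(z_0)$. By Hurwitz's theorem, $\varphi - \zeta_n - \omega/n$ has a zero $z_n$ with $z_n \to z_0$. At this point $2^{-\ell_n} h^n = z/(z-1)$, so $z_n$ is a root of a genus polynomial by rules (1) and (2).
\end{proof}

\subsection{Attaching a ladder}

Let $G$ be a cubic outerplanar graph with $m \geq 4$ vertices. Subdivide each edge of its cycle once. Call the subdivided cycle $C$, and call the new vertices $y_1, \ldots, y_m$ in cyclic order.

Next take a cycle $C'$ made of an upper and a lower path from $w_1$ to $w_m$, with $w_2, \ldots, w_{m-1}$ in order on the upper path. Add $N = n(m-1)$ disjoint noncrossing \emph{rungs} from the upper path to the lower path, exactly $n$ of which begin strictly between $w_i$ and $w_{i+1}$ for each $i$. The only vertices are the $w_i$ and the ends of the rungs. Call this graph $W_n$, and let $J_n$ be obtained from the subdivided $G$ and $W_n$ by adding the edges $y_iw_i$.

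\begin{lemma}
\label{lem:polyhedral}
For $n \geq 1$, the graph $J_n$ is simple, cubic, planar and $3$-connected.
\end{lemma}

\begin{proof}
The first two properties are clear. For planarity, draw $G$ and $W_n$ in opposite polar caps of the sphere and the edges $y_iw_i$ along meridians.

For a simple cubic graph, vertex and edge connectivity agree. So suppose that some edge cut has at most two edges. It cannot separate $C$ from $C'$, since $m \geq 4$. It therefore consists of two edges of one of these cycles. One side of the cut is then an arc of that cycle which contains no $y_i$ or $w_i$, and which is left by no chord or rung. An arc of $C$ that avoids the $y_i$ is a single vertex, and its chord leaves it. An arc of $C'$ that avoids the $w_i$ lies within the upper or the lower path, and its rungs leave it. Both cases are impossible.
\end{proof}

We compute with $W_n$ by a transfer matrix, as in the classical treatments of closed-end ladders and Ringel ladders \cite{FGS, GMTW}. Attach a leaf labelled $i$ at each $w_i$, and build this graph from $w_1$ towards $w_m$. At each stage the upper and lower paths end in two more leaves, $\mathsf{a}$ and $\mathsf{b}$. The \emph{state} of a rotation system of the partial graph records the cyclic word of leaves on each face that has a leaf. The set of states is finite and does not depend on $n$.

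Faces containing neither $\mathsf{a}$ nor $\mathsf{b}$ never change again. We call them \emph{sealed} and omit them from the notation. Write $[U, V]$ if $\mathsf{a}$ and $\mathsf{b}$ lie on one face $(\mathsf{a}U\mathsf{b}V)$, and $\langle U, V\rangle$ if they lie on two faces $(\mathsf{a}U)$ and $(\mathsf{b}V)$. Here $U$ and $V$ are words in the labels. The \emph{level} of the state is the number of nonempty words among $U$ and $V$.

A new rung joins a corner just before or after $\mathsf{a}$ to a corner just before or after $\mathsf{b}$. With a factor $z$ for an increase in genus, the four choices give
\begin{equation}
\label{eq:transfer}
\begin{aligned}
{[U, V]} &\longmapsto \langle U, V\rangle + \langle V, U\rangle + [U, \emp] + [\emp, V], \\
\langle U, V \rangle &\longmapsto z\bigl([U, V] + [V, U] + [UV, \emp] + [\emp, VU]\bigr).
\end{aligned}
\end{equation}
In the last two terms of the first line, the missing word has been sealed. Let $M$ be the matrix of \eqref{eq:transfer}, and let $M_+$ be its submatrix on the states of positive level.

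\begin{lemma}
\label{lem:gap}
Let $z \in \Omega := \CC \smallsetminus (-\infty, 0]$, and put $\lambda = 1 + \sqrt{1 + 8z}$ with the principal square root. Then $M$ has spectral radius $|\lambda|$, and $M_+$ has spectral radius in the interval $[1, |\lambda|)$.
\end{lemma}

\begin{proof}
The level never increases in \eqref{eq:transfer}, and the terms that preserve it also preserve the sealed words and the unordered pair $\{U, V\}$. So $M$ is block triangular, with diagonal blocks of three kinds.

At level $0$ we have $[\emp, \emp] \mapsto 2[\emp, \emp] + 2\langle \emp, \emp\rangle$ and $\langle \emp, \emp\rangle \mapsto 4z[\emp, \emp]$. At the other levels a block has two states $A_1, A_2$ with square brackets and two states $B_1, B_2$ with angle brackets. At level $1$ it acts by $A_i \mapsto A_i + B_1 + B_2$ and $B_i \mapsto 2z(A_1 + A_2)$. At level $2$ it acts by $A_i \mapsto B_1 + B_2$ and $B_i \mapsto z(A_1 + A_2)$. The three characteristic polynomials are
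\[
\xi^2 - 2\xi - 8z, \qquad \xi(\xi - 1)(\xi^2 - \xi - 8z), \qquad \xi^2(\xi^2 - 4z).
\]

Let $w = \sqrt{8z}$, so that $\re w > 0$. For $\alpha \geq 0$, the roots of $\xi^2 - \alpha\xi - 8z$ can be written as $w\eta_\alpha$ and $-w/\eta_\alpha$, where $|\eta_\alpha| \geq 1$ and $\eta_\alpha - 1/\eta_\alpha = \alpha/w$. Since $\alpha/w \pm 2i = (\eta_\alpha \pm i)^2/\eta_\alpha$, we have
\[
2\bigl(|\eta_\alpha| + |\eta_\alpha|^{-1}\bigr) = |\alpha/w + 2i| + |\alpha/w - 2i|.
\]
The right side is an even function of real $\alpha$, and it is strictly convex because $w$ is not purely imaginary. Hence $1 = |\eta_0| < |\eta_1| < |\eta_2|$. For $\alpha = 2$ the larger root is $\lambda$. So $|\lambda|$ exceeds the moduli of the roots of $\xi^2 - \xi - 8z$, and $|\lambda| > |w| > 2\sqrt{|z|}$. Finally $|\lambda| > 1$, because $\re\sqrt{1+8z} > 0$.
\end{proof}

\begin{lemma}
\label{lem:decouple}
Locally uniformly for $z \in \Omega$,
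\[
\lim_{n \to \infty} \frac{\Gamma_{J_n}(z)}{\Gamma_{W_n}(z)} = 4^m z^{m-1}\, \Gamma_G(z).
\]
\end{lemma}

\begin{proof}
All estimates below are uniform on compact subsets of $\Omega$. Let $L_N$ be the genus polynomial of a cycle with $N$ parallel rungs, so that $\Gamma_{W_n} = L_N$. We have $L_0 = 1$ and $L_1 = 2 + 2z$, and the block of level $0$ gives $L_{N+1} = 2L_N + 8zL_{N-1}$. With $s = \sqrt{1+8z}$, it follows that
\begin{equation}
\label{eq:LN}
L_N = \left(\frac{(s+1)(s+3)}{8s} + o(1)\right)\lambda^N.
\end{equation}
The constant is nonzero because $\re s > 0$.

For a permutation $\tau$ of the labels, let $X_\tau$ be the sum of $z^g$ over the rotation systems of $W_n$ with its $m$ leaves that induce $\tau$. Then $\sum_\tau X_\tau = 2^m L_N$. By Lemma~\ref{lem:join},
\[
\Gamma_{J_n} = \sum_\tau X_\tau Y_\tau,
\]
where the polynomials $Y_\tau$ do not depend on $n$, and $Y_{\mathrm{id}} = 2^m z^{m-1}\Gamma_G$. In view of \eqref{eq:LN}, it is enough to show that $X_\tau = o(|\lambda|^N)$ for $\tau \neq \mathrm{id}$.

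Sort the rotation systems by their states at the beginning and end of each of the $m-1$ runs of $n$ rungs. This writes $X_\tau$ as a sum of boundedly many terms. Each term is a product of $m-1$ entries of $M^n$ and a bounded factor that accounts for the vertices $w_i$. If every run ends at level $0$, then each label is sealed before the next appears, and $\tau$ is the identity. So for $\tau \neq \mathrm{id}$, some run ends at a positive level. The level is then positive throughout that run, and the corresponding entry is an entry of $M_+^n$.

By Schur triangularization, a bounded matrix of order $q$ and spectral radius $\mu \geq 1$ has $n$th power $O(n^q\mu^n)$. Thus, if $\mu$ is the spectral radius of $M_+$, then
\[
|X_\tau| \leq n^{O(1)} |\lambda|^N \bigl(\mu/|\lambda|\bigr)^n.
\]
By Lemma~\ref{lem:gap} and continuity, $\mu/|\lambda|$ is bounded by a constant less than $1$ on each compact subset of $\Omega$.
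\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Every nonempty open subset of $\CC$ contains an open disc that misses the real axis. By Theorem~\ref{thm:density known}, this disc contains a root of $\Gamma_G$ for some cubic outerplanar graph $G$. The root is nonreal, so $G$ has at least four vertices. By Lemma~\ref{lem:decouple} and Hurwitz's theorem, the disc contains a root of $\Gamma_{J_n}$ for all large $n$. Lemma~\ref{lem:polyhedral} completes the proof.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Inequalities}

The first corollary makes precise the claim that no scale-invariant weakening of log-concavity is true. It is immediate from Theorems~\ref{thm:planar} and~\ref{thm:connected}.

\begin{corollary}
Fix $k, r \geq 1$. Let $\mathcal{P}$ be a relatively closed subset of $\RR_{>0}^{k+1}$ that is invariant under the maps $(b_g) \mapsto (c\,t^g b_g)$ for $c, t > 0$. Suppose that $\mathcal{P}$ contains either
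\begin{enumerate}
\item the genus distribution of every simple planar graph of maximum genus $k$, or
\item the first $k+1$ nonzero terms of the genus distribution of every simple $r$-connected graph that has this many.
\end{enumerate}
Then $\mathcal{P} = \RR_{>0}^{k+1}$.
\end{corollary}

Theorem~\ref{thm:mohar} gives a run of failures of log-concavity. We can prescribe the set of failures, and their size.

\begin{corollary}
Let $I \subseteq \{1, \ldots, k-1\}$ and $R > 1$. There is a $2$-connected cubic planar multigraph of maximum genus $k$ for which $a_{g-1}a_{g+1}/a_g^2$ is greater than $R$ for $g \in I$, and less than $1/R$ for the other $g \in \{1, \ldots, k-1\}$. For every $r$, the same pattern occurs in the first $k+1$ nonzero terms for some simple $r$-connected graph.
\end{corollary}

\begin{proof}
Choose $\ell$ with $2^\ell > R$. Put $b_0 = b_1 = 1$ and $b_{g+1} = 2^{\pm \ell}\, b_g^2/b_{g-1}$, with the plus sign exactly when $g \in I$. Now apply Theorems~\ref{thm:planar} and~\ref{thm:connected}.
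\end{proof}

In particular, an entire genus distribution of any length can be strictly log-convex.

\subsection{Arguments of roots}

Theorem~\ref{thm:density known} uses graphs of unbounded maximum genus. For fixed maximum genus we can determine the possible directions of the roots.

\begin{corollary}
For $k \geq 2$, the closure of the set of arguments of roots of $\Gamma_G$, over planar graphs $G$ of maximum genus $k$, is $\{\theta : \pi/k \leq |\theta| \leq \pi\}$. For every $r$, the arguments of the nonzero roots for simple $r$-connected graphs are dense in $[-\pi, \pi]$.
\end{corollary}

\begin{proof}
If $|\arg z| < \pi/k$, then $1, z, \ldots, z^k$ lie in an open half-plane bounded by a line through $0$, so no positive combination of them vanishes. If $\pi/k < |\theta| < \pi$, then $0$ is interior to the convex hull of $1, e^{i\theta}, \ldots, e^{ik\theta}$. So $e^{i\theta}$ is a root of some polynomial $p$ of degree $k$ with positive coefficients. Both statements now follow from Hurwitz's theorem and Theorems~\ref{thm:planar} and~\ref{thm:connected}.
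\end{proof}

\subsection{Outerplanar graphs}

Gross \cite{Gross} gave a quadratic-time algorithm for the genus distribution of a cubic outerplanar graph. The graphs of Theorem~\ref{thm:planar} are not outerplanar in general, but Lemma~\ref{lem:projection} also decides the log-concavity conjecture for this smaller class.

\begin{proposition}
There is a cubic outerplanar graph whose genus distribution is not log-concave.
\end{proposition}

\begin{proof}
Let $m$ be a power of $2$, and let $H$ be a cycle of length $2m$ in which every other edge has a parallel chord. Insert digon beads in the $m$ cycle edges that have a parallel chord, so that each lies in $S$ with probability $x = 2^{-\ell}$. Insert digon beads in one further edge $e$ of the cycle, so that it lies in $S$ with probability $y = 2^{11}mx$. For large $\ell$ this is possible, and the resulting graph is cubic and outerplanar.

Exactly $j$ of the first $m$ edges lie in $S$ with probability $B_j = \binom{m}{j}x^j(1-x)^{m-j}$. Suppose that this happens. If $e \notin S$, then $S$ has cycle rank $j$ and genus $0$, so $D = j$. If $e \in S$, then $S$ is a cycle with $j$ digon beads. It has cycle rank $j+1$, and by Lemma~\ref{lem:projection} its genus is $0$ with probability $2^{-j}$ and is $1$ otherwise. Therefore
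\[
\PP(D = j) = (1 - 2^{-j}y)B_j + 2^{1-j}y\,B_{j-1}.
\]
Letting $\ell \to \infty$ and then $m \to \infty$, we obtain
\[
\frac{\PP(D = j)}{(mx)^j} \longrightarrow q_j := \frac{1 + j\,2^{12-j}}{j!},
\qquad \text{and} \qquad
\frac{q_{15}\,q_{17}}{q_{16}^2} = \frac{1127}{1088} > 1.
\]
The genus is $m + 1 - D$, so log-concavity fails at $g = m - 15$ for suitable $m$ and $\ell$.
\end{proof}

\section{Remarks and open problems}
\label{sec:remarks}

\subsection{Unimodality}

By Theorem~\ref{thm:planar}, the weighted sequence $(a_gt^g)$ can have any number of peaks. But $t$ tends to $0$ in our construction, and the unweighted distributions of the graphs $G_t$ are increasing. So our results do not answer the following question, to which Mohar \cite{Mohar} conjectures a positive answer.

\begin{question}
Is every genus distribution unimodal? More generally, for which $t > 0$ is $(a_g(G)t^g)$ unimodal for all $G$?
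\end{question}

\subsection{Roots and connectivity}

The triangulations of Section~\ref{sec:connected} give any connectivity, but we control them only for $z$ near $0$. The ladders of Section~\ref{sec:roots} work on all of $\Omega$, but give only $3$-connected graphs.

\begin{question}
For $r \geq 4$, are the roots of the genus polynomials of simple $r$-connected graphs dense in $\CC$?
\end{question}

\subsection{Exact roots}

A root of a genus polynomial is an algebraic number with no positive real conjugate. Our arguments produce roots only by approximation, so they say nothing about the converse.

\begin{question}
Is every algebraic number with no positive real conjugate a root of some genus polynomial?
\end{question}

\end{document}
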